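\documentclass[11pt, reqno]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{teoalpha}{Theorem}
\renewcommand{\theteoalpha}{\Alph{teoalpha}}
\newtheorem{coralpha}[teoalpha]{Corollary}

\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\U}{\mathcal U}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\bDel}{\mathbf \Delta}
\newcommand{\bD}{\mathbf D}
\newcommand{\Var}{\operatorname{Var}}

\title[Viehweg hyperbolicity for DM stacks]{A short proof of Viehweg hyperbolicity for Deligne--Mumford stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Casalaina-Martin and Zhjeqi extended the Popa--Schnell theorem on Viehweg hyperbolicity to smooth proper Deligne--Mumford stacks with projective coarse moduli space and trivial generic stabilizer. We give a short proof, which allows any generic stabilizer. Its main step is an elementary bound on Hodge norms, which takes the place of Hodge modules and of the asymptotic theory of variations of Hodge structure. We use no semistable reduction, and we do not assume the theorem for varieties.
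\end{abstract}

\maketitle

\section*{Introduction}

Viehweg's hyperbolicity conjecture predicts that the base of a smooth family of maximal variation is of log general type. For canonically polarized fibers it follows from work of Viehweg--Zuo \cite{VZ02} and Campana--P\u{a}un \cite{CP19}, and Popa--Schnell \cite{PS17} proved it whenever the geometric generic fiber has a good minimal model. Recently Casalaina-Martin and Zhjeqi \cite[Thm.~A]{CMZ} allowed the base to be a Deligne--Mumford (DM) stack with generically trivial stabilizers. Their proof uses weak semistable and mild reduction, duality on stacks, invariance of plurigenera, and a global generation theorem. It also draws on four earlier papers \cite{CMZa, CMZb, CMZc, CMZd}, which treat Hodge modules, Higgs bundles, slope stability and foliations on stacks.

We give a direct proof of the following statement.

\begin{teoalpha}\label{T:main}
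Let $\X$ and $\Y$ be smooth proper integral DM stacks over $\mathbb C$ whose coarse moduli spaces are projective. Let $f:\Y\to\X$ be surjective, schematic and projective, with connected fibers, and smooth over the complement of a reduced divisor $\bDel\subseteq\X$. Suppose that
\begin{enumerate}
\item the geometric generic fiber of $f$ is of general type, or more generally has a good minimal model, and
\item $\Var(f)=\dim\X$.
\end{enumerate}
Then $K_\X+\bDel$ is big.
\end{teoalpha}

This is \cite[Thm.~A]{CMZ} without the hypothesis on the generic stabilizer, which its authors expected to be unnecessary. Besides foundational material, the proof uses three published theorems, all concerning varieties: Kawamata's theorem on determinants of pluricanonical direct images, Griffiths' curvature formula for a \emph{smooth} family, and the Campana--P\u{a}un theorem on orbifold cotangent bundles. They are stated as Theorems \ref{T:Kaw}, \ref{T:Gri} and \ref{T:CP}. No result of \cite{PS17} or of \cite{CMZ, CMZa, CMZb, CMZc, CMZd} is used.

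\medskip

The outline of the argument is due to Viehweg and Zuo \cite{VZ01, VZ02}. One passes to a fibered power of $f$ and extracts a root of a twisted pluricanonical form on a cover $Z$ (\S\ref{S:geom}). One then applies the Higgs field of $Z\to\X$ to this root repeatedly. The last nonzero iterates span a subbundle of a Hodge bundle with seminegative curvature. The difficulty is to extend this negativity over the discriminant of $Z\to\X$, which is in general larger than $\bDel$, without acquiring poles along the new components. This is what Hodge modules accomplish in \cite{PS17, CMZ}.

Here we use the following observation instead (Lemma \ref{L:bound}). Locally on the base, each iterate is represented on all smooth fibers by a single $C^\infty$ form on the \emph{total space} $Z$, singular fibers included. Harmonic forms minimize the $L^2$ norm, and the fibers have constant volume. So the Hodge norms are bounded, and negativity extends by the removable singularity theorem for plurisubharmonic functions. The discriminant of $Z\to\X$ need not have normal crossings, and closed subsets of codimension two in $\X$ can be discarded. As a result a single nonzero section on $Z$ suffices. We never need the global generation on $\X$ for which \cite{CMZ} requires a trivial generic stabilizer. The outcome is a big line bundle inside a tensor power of $\Omega^1_\X(\log\bDel)$, and we conclude by applying the Campana--P\u{a}un theorem on a resolution of the coarse space (\S\ref{S:CP}).

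\medskip

Several earlier arguments are close to this one. For varieties, Taji \cite[\S2]{Taj} constructs the relevant Higgs sheaves without Hodge modules, away from codimension two, using Deligne's canonical extension and Steenbrink's theorem; see also \cite{Zuo22}. The absence of new poles is proved in \cite[\S3]{Ope26} in terms of Schmid's extension. In the approach through canonical extensions, negativity comes from Zuo's theorem \cite{Zuo00}, which rests on the asymptotics of the Hodge metric. Lemma \ref{L:bound} makes these tools unnecessary. The ideas of estimating a harmonic representative by a smooth one, and of extending a negatively curved metric over the singular fibers, occur in work of Schumacher \cite{Schu} and Berndtsson--P\u{a}un--Wang \cite{BPW}. Those authors use special metrics on canonically polarized or Calabi--Yau fibers, and \cite{BPW} asks for an explicit argument in the setting of \cite{PS17}. Our contribution is to make such an estimate on the cover $Z$, where one fixed K\"ahler metric is enough.

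\medskip

The proof also gives \cite[Cor.~B]{CMZ} for any generic stabilizer. Let $\pi:\X\to X$ be the coarse moduli space, and let $R$ and $\Delta$ be the $\mathbb Q$-divisors on $X$ described in \S\ref{S:DM}, so that $K_\X+\bDel=\pi^*(K_X+R+\Delta)$. For a log resolution $\mu:X'\to X$ of $(X,R+\Delta)$, write $B_{X'}$ for the sum of the strict transform of $R+\Delta$ and the reduced exceptional divisor.

\begin{coralpha}\label{C:coarse}
Under the hypotheses of Theorem \ref{T:main}, the pair $(X,R+\Delta)$ is of log general type; that is, $K_{X'}+B_{X'}$ is big for every log resolution $X'$.
\end{coralpha}

Both results are proved in \S\ref{S:proof}. Two examples with nontrivial generic stabilizer appear in \S\ref{S:examples}.

\section{Preliminaries}

\subsection{Terminology}
The ground field is $\mathbb C$. Throughout, $\X$ is a smooth proper integral DM stack with projective coarse moduli space $\pi:\X\to X$, and $\bDel$ is a reduced divisor on $\X$. We assume $n:=\dim\X\ge1$, as there is nothing to prove otherwise. A \emph{chart} is an \'etale morphism from a scheme to a stack, or an analytic open subset of such a scheme. Local notions, such as normal crossings and plurisubharmonic (psh) functions, are understood on charts.

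An open substack is \emph{large} if its complement has codimension at least $2$. An \emph{alteration} of a proper integral DM stack will mean a surjective generically finite morphism to it from a \emph{smooth projective variety}. An alteration is finite over a large open substack.

\subsection{Structure of DM stacks}\label{S:DM}
We use the following standard facts.

There is a finite surjective morphism from a normal variety to $\X$ \cite[Thm.~16.6]{LMB}. This variety is finite over $X$, hence projective, so alterations of $\X$ exist. Resolution of singularities and principalization commute with \'etale morphisms \cite[Thms.~3.35, 3.36]{Kol07}, and therefore apply to DM stacks. All resolutions below are isomorphisms over the smooth locus. A blow-up of $\X$ again has projective coarse space, since a power of the relatively ample line bundle descends.

The variety $X$ is normal and $\mathbb Q$-factorial, and $\pi_*\OO_\X=\OO_X$. Every line bundle on $\X$ has a positive power of the form $\pi^*M$, and it is called \emph{big} if $M$ is big. Bigness can be tested after pull back by an alteration, because the same is true on $X$.

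Let $P\subseteq X$ be a prime divisor. Over a general point of $P$, the map from a chart to $X$ is given in suitable analytic coordinates by
\begin{equation}\label{E:chart}
z_1=x_1^{e_P},\qquad z_i=x_i\quad(i\ge2),
\end{equation}
where $P=\{z_1=0\}$. Put $R=\sum_P(1-1/e_P)P$, and define $\Delta$ by $\pi^*\Delta=\bDel$. Then $K_\X+\bDel=\pi^*(K_X+R+\Delta)$. The coefficient of $P$ in $R+\Delta$ is $1$ if $P\subseteq\pi(\bDel)$, and is $1-1/e_P$ otherwise.

\subsection{Variation}
Let $f:\Y\to\X$ be surjective, schematic and projective with connected fibers, and let $V\to\X$ be an alteration. By definition, $\Var(f)$ is the variation of $f':Y'\to V$, where $Y'$ is a resolution of the main component of $V\times_\X\Y$. It does not depend on these choices. Hypotheses (1) and (2) of Theorem \ref{T:main} enter only through the following result.

\begin{teo}[Kawamata {\cite[Thm.~1.1]{Kaw85}}; Koll\'ar \cite{Kol87} for general type]\label{T:Kaw}
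Let $f':Y'\to V$ be a surjective morphism of smooth projective varieties with connected fibers and $\Var(f')=\dim V$. If its geometric generic fiber is of general type or has a good minimal model, then $\det f'_*\omega_{Y'/V}^{\otimes m}$ is big for some $m\ge1$.
\end{teo}

\subsection{Relative logarithmic forms}\label{S:log}
Let $f:\Y\to\X$ be surjective, schematic and projective with connected fibers, where $\Y$ is smooth and integral. We call $f$ \emph{prepared} if it is smooth over $\X-\bDel$, and both $\bDel$ and $\bD:=(f^*\bDel)_{\mathrm{red}}$ have normal crossings. In this case define $\Omega_f$ by the exact sequence
\begin{equation}\label{E:log}
0\longrightarrow f^*\Omega^1_\X(\log\bDel)\longrightarrow\Omega^1_\Y(\log\bD)\longrightarrow\Omega_f\longrightarrow0,
\end{equation}
and put $\Omega_f^p=\bigwedge^p\Omega_f$ and $\LL_f=\omega_\Y(\bD)\otimes f^*\omega_\X(\bDel)^{-1}$.

Over a large open substack of $\X$, the sheaf $\Omega_f$ is locally free, with determinant $\LL_f$. Indeed, by generic smoothness there is a large open substack over which $\bDel$ is smooth and every stratum of $\bD$ is smooth over $\bDel$. Take coordinates there with $\bDel=\{x_1=0\}$. At a point of $\bD$, the forms $f^*dx_2,\dots,f^*dx_n$ have no residues and are independent on the stratum through that point, while $f^*(dx_1/x_1)$ has a nonzero residue. So the first map in \eqref{E:log} is the inclusion of a subbundle.

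\subsection{The Hodge metric}\label{S:Hodge}
Let $g$ be a proper morphism, $A$ a vector bundle on its target, and $0\to g^*A\to B\to C\to0$ an exact sequence of vector bundles on its source. If $K$ is the image of $\bigwedge^2g^*A\otimes\bigwedge^{p-2}B$ in $\bigwedge^pB$, then $\bigwedge^pB/K$ is an extension of $\bigwedge^pC$ by $g^*A\otimes\bigwedge^{p-1}C$. This gives $\OO$-linear connecting maps
\begin{equation}\label{E:connect}
\textstyle R^jg_*\bigwedge^pC\longrightarrow A\otimes R^{j+1}g_*\bigwedge^{p-1}C,
\end{equation}
which are functorial in the exact sequence.

Now let $g:Z\to U$ be a smooth projective morphism of complex manifolds, with possibly disconnected fibers $Z_x$ of dimension $d$. Fix a K\"ahler form $\eta$ on $Z$ in the class of a relatively ample line bundle. The Hodge bundles $\mathcal E^j=R^jg_*\Omega^{d-j}_{Z/U}$ have fibers $H^{d-j,j}(Z_x)$. Up to sign, their Higgs field $\theta:\mathcal E^j\to\Omega^1_U\otimes\mathcal E^{j+1}$ is the map \eqref{E:connect} for the cotangent sequence of $g$ \cite{KO68}. The \emph{Hodge norm} of a class $e\in H^{d-j,j}(Z_x)$ is the $L^2$ norm of its harmonic representative. Harmonic forms are orthogonal to $\bar\partial$-exact forms, so
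\begin{equation}\label{E:min}
\|e\|^2\le\int_{Z_x}|\beta|^2_\eta\,\frac{\eta^d}{d!}\qquad\text{for every $\bar\partial$-closed form $\beta$ on $Z_x$ representing $e$.}
\end{equation}
The Lefschetz decomposition is orthogonal and compatible with $\theta$, and on each of its summands this norm is the one defined by a polarization. Hence the following formula applies.

\begin{teo}[Griffiths {\cite[Thm.~5.2]{Gri70}}]\label{T:Gri}
The curvature $\Theta$ of the Hodge metric satisfies $\langle\Theta_{\xi\bar\xi}\,e,e\rangle=\|\theta_\xi e\|^2-\|\theta_\xi^*e\|^2$ for every tangent vector $\xi$ of type $(1,0)$.
\end{teo}

Curvature decreases in holomorphic subbundles. So a subbundle of $\mathcal E^j$ killed by $\theta$ has seminegative curvature, and so does its determinant. In other words, $\log\|e_1\wedge\dots\wedge e_\ell\|$ is psh for any local holomorphic frame $e_1,\dots,e_\ell$ of such a subbundle.

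\section{A theorem of Campana and P\u{a}un on DM stacks}\label{S:CP}

\subsection{Pairs}
Let $X'$ be a smooth projective variety of dimension $n$, and let $B$ be a $\mathbb Q$-divisor on it with simple normal crossing support and coefficients in $[0,1]$. The orbifold cotangent bundle $\Omega(\gamma,B)$ is a vector bundle on an adapted finite Galois cover $\gamma:\widehat X\to X'$, with $\widehat X$ smooth \cite[\S5]{CP19}. Its determinant is $\gamma^*(K_{X'}+B)$. Over a general point of a prime divisor $\{z_1=0\}$ having coefficient $b\ge0$ in $B$, it is framed by the pull backs of
\begin{equation}\label{E:frame}
z_1^{-b}dz_1,\ dz_2,\ \dots,\ dz_n.
\end{equation}

\begin{teo}[Campana--P\u{a}un {\cite[Thm.~1.3]{CP19}}]\label{T:CP}
If $K_{X'}+B$ is pseudo-effective, then $c_1(Q)\cdot\gamma^*\alpha\ge0$ for every quotient $Q$ of a positive tensor power of $\Omega(\gamma,B)$ and every movable curve class $\alpha$ on $X'$.
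\end{teo}

Let $M$ be a line bundle on $X'$ and let $s\ge1$. We call a rational section of $(\Omega^1_{X'})^{\otimes s}\otimes M^{-1}$ \emph{$B$-regular} if, near a general point of every prime divisor, it has bounded coefficients with respect to \eqref{E:frame} and a local generator of $M$. This condition persists when $B$ increases. The next lemma and its proof are also due to Campana and P\u{a}un; compare \cite[Thm.~7.11]{CP19} and \cite{Schn}.

\begin{lem}\label{L:CP}
If $M$ is big and there is a nonzero $B$-regular section, then $K_{X'}+B$ is big.
\end{lem}

\begin{proof}
Put $c=sn^{s-1}$, and choose an ample $\mathbb Q$-divisor $A$ with $M-A$ pseudo-effective. Set $K_i=K_{X'}+B+(i/c)A$, and suppose that $K_i$ is pseudo-effective for some integer $i\ge0$. Adding to $B$ a small multiple of a general very ample divisor gives a boundary $B'\ge B$ of the same kind with $K_{X'}+B'\sim_{\mathbb Q}K_i$. On a cover $\gamma$ adapted to $B'$, our section defines an injection $\gamma^*M\to\Omega(\gamma,B')^{\otimes s}$, whose cokernel has first Chern class $\gamma^*(cK_i-M)$. By Theorem \ref{T:CP} and the duality of the movable and pseudo-effective cones \cite{BDPP}, the class $cK_i-M$ is pseudo-effective. Hence so is $cK_i-A=cK_{i-1}$.

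Since $K_i$ is ample for $i\gg0$, descending induction shows that $K_{-1}$ is pseudo-effective. Thus $K_{X'}+B=K_{-1}+A/c$ is big.
\end{proof}

\subsection{Stacks}
The following criterion is obtained in \cite[Cor.~B]{CMZc} from a theory of foliations on stacks. We deduce it from Lemma \ref{L:CP} by regarding a tensor on $\X$ as an orbifold tensor on the coarse space, in the spirit of \cite{JK}.

\begin{pro}\label{P:CP}
Suppose that $\bDel$ has normal crossings and that $\Omega^1_\X(\log\bDel)^{\otimes s}$ contains a big line bundle for some $s\ge1$. Then $K_{X'}+B_{X'}$ is big for every log resolution $\mu:X'\to X$ of $(X,R+\Delta)$, and $K_\X+\bDel$ is big.
\end{pro}

\begin{proof}
After taking a tensor power, we have a nonzero section $w$ of $\Omega^1_\X(\log\bDel)^{\otimes s}\otimes\pi^*M^{-1}$, with $M$ big on $X$. Over a dense open subset of $X$ we have $\Omega^1_\X(\log\bDel)=\pi^*\Omega^1_X$. Since $\pi_*\OO_\X=\OO_X$, we may regard $w$ as a rational section of $(\Omega^1_{X'})^{\otimes s}\otimes\mu^*M^{-1}$. We check that it is $B_{X'}$-regular along each prime divisor $P=\{z_1=0\}$ of $X'$.

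If $P$ is not exceptional, this follows from \eqref{E:chart}, since up to constants $dx_1=z_1^{-(1-1/e_P)}dz_1$ and $dx_1/x_1=dz_1/z_1$.

If $P$ is exceptional, its coefficient is $1$. Choose an alteration $q:V\to\X$ such that $V\to X$ factors through $X'$, and a prime divisor of $V$ dominating $P$. Near a general point of that divisor, $V\to X'$ has the form $z_1=v_1^e$, $z_i=v_i$ for $i\ge2$, and $q^{-1}(\bDel)\subseteq\{v_1=0\}$. Logarithmic forms pull back to logarithmic forms, so $q^*w$ has holomorphic coefficients with respect to $dv_1/v_1,dv_2,\dots,dv_n$. Up to a constant, this frame is the pull back of \eqref{E:frame} with $b=1$.

By Lemma \ref{L:CP}, the divisor $K_{X'}+B_{X'}$ is big. Hence so is its push forward $K_X+R+\Delta$, and so is $K_\X+\bDel$.
\end{proof}

\section{Some geometric constructions}\label{S:geom}

In this section $f:\Y\to\X$ is prepared. We use two devices of Viehweg \cite{Vie83}: removing multiple fibers by base change, and taking fibered powers. Since we work with logarithmic forms, no information on the singularities of the fibered powers is needed.

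\subsection{Removing multiple fibers}
Let $N\ge1$ be divisible by every multiplicity of $f^*\bDel$. Take a finite surjection $V_0\to\X$ from a normal variety, and a rational function $u$ on $V_0$ that vanishes to order one along each component of the preimage of $\bDel$. Normalize $V_0$ in the field $\mathbb C(V_0)(u^{1/N})$ and resolve. We obtain an alteration $q:V\to\X$ such that every component of $q^*\bDel$ dominating a component of $\bDel$ has multiplicity divisible by $N$.

Let $\overline Y$ be the normalization of the main component of $V\times_\X\Y$, with projections $\bar f:\overline Y\to V$ and $\rho:\overline Y\to\Y$. Let $Y'\to\overline Y$ be a resolution, and $f':Y'\to V$ the induced map. For $m\ge1$ put $\mathcal V_m=f'_*\omega_{Y'/V}^{\otimes m}$. Over $\X-\bDel$ the morphism $f$ is smooth, so there $Y'=\overline Y$ and $\omega_{\overline Y/V}=\rho^*\LL_f$. The following computation is standard; compare \cite[\S1.2]{Cla}.

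\begin{lem}\label{L:ev}
The evaluation map $\bar f^*\mathcal V_m\to\rho^*\LL_f^{\otimes m}$, defined over $\X-\bDel$, extends over a large open substack of $\X$.
\end{lem}

\begin{proof}
Work over a large open substack on which $q$ is finite and the conditions of \S\ref{S:log} hold. The variety $\overline Y$ is normal, and $Y'\to\overline Y$ is an isomorphism over a large open subset. So it suffices to show that the identification $\omega_{\overline Y/V}=\rho^*\LL_f$ extends to a general point of each prime divisor of $\overline Y$ lying over $\bDel$.

Such a divisor dominates a component of $\bD$, of $\bDel$, and of $q^*\bDel$. In suitable analytic coordinates near the images of its general point, $f$ and $q$ are therefore given by
\[
x_1=y_1^a,\quad x_i=y_i\qquad\text{and}\qquad x_1=v_1^e,\quad x_i=v_i\qquad(2\le i\le n),
\]
where $a$ divides $e$. The normalization of the fibered product $\{y_1^a=v_1^e\}$ is the disjoint union of the branches $\{y_1=\zeta v_1^{e/a}\}$, with $\zeta^a=1$. Each branch is smooth over $V$, with fiber coordinates $y_i$, $i>n$. Both $\omega_{\overline Y/V}$ and $\rho^*\LL_f$ are generated there by $\bigwedge_{i>n}dy_i$.
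\end{proof}

\subsection{The fibered product trick}
For $r\ge1$, resolve the main component of the $r$-fold product $\Y\times_\X\dots\times_\X\Y$ and principalize the preimage of $\bDel$. This changes nothing over $\X-\bDel$, and gives a prepared morphism $f^{(r)}:\Y^{(r)}\to\X$ with projections $\mathrm{pr}_i:\Y^{(r)}\to\Y$. Pull back of logarithmic forms defines a map $\bigoplus_i\mathrm{pr}_i^*\Omega_f\to\Omega_{f^{(r)}}$. Over a large open substack of $\X$ we may take its determinant
\begin{equation}\label{E:det}
\textstyle\bigotimes_{i=1}^r\mathrm{pr}_i^*\LL_f\longrightarrow\LL_{f^{(r)}},
\end{equation}
which is an isomorphism away from $\bDel$.

\begin{pro}\label{P:section}
Suppose that $f$ satisfies (1) and (2) of Theorem \ref{T:main}, and let $\mathcal A$ be any line bundle on $\X$. Then there are an integer $r\ge1$, an alteration $\varphi:Z\to\Y^{(r)}$, and a nonzero map
\[
\sigma:(f^{(r)}\varphi)^*\mathcal A\longrightarrow\varphi^*\LL_{f^{(r)}}
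\]
defined over a large open substack of $\X$.
\end{pro}

\begin{proof}
By Theorem \ref{T:Kaw} we can fix $m$ with $\det\mathcal V_m$ big. Then $q^*\mathcal A^{\otimes m}$ embeds in $(\det\mathcal V_m)^{\otimes b}$ for some $b\ge1$. Put $r=b\cdot\operatorname{rank}\mathcal V_m$. Work over a large open substack of $\X$ over which the torsion-free sheaf $\mathcal V_m$ is locally free, and Lemma \ref{L:ev} and \eqref{E:det} apply. Antisymmetrization gives inclusions
\[
q^*\mathcal A^{\otimes m}\hookrightarrow(\det\mathcal V_m)^{\otimes b}\hookrightarrow\mathcal V_m^{\otimes r}.
\]

Let $Z_0$ be a resolution of the main component of $V\times_\X\Y^{(r)}$, with projections $h:Z_0\to V$ and $\varphi_0:Z_0\to\Y^{(r)}$. Then $\varphi_0$ is an alteration. Since $Z_0$ is normal, each $\mathrm{pr}_i$ induces a morphism $Z_0\to\overline Y$ over $V$. Pulling back the map of Lemma \ref{L:ev} by these $r$ morphisms, and then using \eqref{E:det}, we obtain
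\[
h^*q^*\mathcal A^{\otimes m}\longrightarrow h^*\mathcal V_m^{\otimes r}\longrightarrow\varphi_0^*{\textstyle\bigotimes_i}\,\mathrm{pr}_i^*\LL_f^{\otimes m}\longrightarrow\varphi_0^*\LL_{f^{(r)}}^{\otimes m}.
\]
A general fiber of $h$ is $F^r$, where $F$ is the corresponding fiber of $f'$. On it the composite is the image of a nonzero vector under the K\"unneth isomorphism $H^0(F,\omega_F^{\otimes m})^{\otimes r}\cong H^0(F^r,\omega_{F^r}^{\otimes m})$. So the composite is a nonzero section of $(\varphi_0^*\LL_{f^{(r)}}\otimes h^*q^*\mathcal A^{-1})^{\otimes m}$.

Let $Z\to Z_0$ be an alteration on which this section acquires a rational $m$-th root $\sigma$. As $Z$ is normal, $\sigma$ is regular wherever $\sigma^m$ is.
\end{proof}

\section{Viehweg--Zuo sheaves}\label{S:VZ}

\subsection{The setup}
Let $f:\Y\to\X$ be prepared, of relative dimension $d$. Let $\varphi:Z\to\Y$ be an alteration, and put $g=f\varphi$. Fix a K\"ahler form $\eta$ on $Z$ in an ample class. For a chart $W$ of $\X$, the manifold $Z_W=Z\times_\X W$ is \'etale over $Z$ and projective over $W$. In particular $\eta$ pulls back to a K\"ahler form on $Z_W$.

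Let $\X^\circ\subseteq\X$ be a large open substack over which $\Omega_f$ is locally free, and let $\U\subseteq\X^\circ-\bDel$ be a dense open substack over which $g$ is smooth. Applying \S\ref{S:Hodge} on charts, we obtain Hodge bundles $\mathcal E^j=R^jg_*\Omega^{d-j}_{Z/\U}$ on $\U$, with their Higgs field $\theta$ and their Hodge norm. On all of $\X^\circ$ we have coherent sheaves and maps
\[
\mathcal F^j=R^jg_*\varphi^*\Omega_f^{d-j},\qquad\tau:\mathcal F^j\longrightarrow\Omega^1_\X(\log\bDel)\otimes\mathcal F^{j+1},
\]
where $\tau$ is the map \eqref{E:connect} for the pull back of \eqref{E:log} to $Z$. Over $\U$, the differential of $\varphi$ maps that pulled-back sequence to the cotangent sequence of $g$, and is the identity on $g^*\Omega^1_\U$. It therefore induces maps
\begin{equation}\label{E:Phi}
\Phi:\mathcal F^j|_\U\longrightarrow\mathcal E^j\qquad\text{with}\qquad\theta_\xi\circ\Phi=\Phi\circ\tau_\xi
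\end{equation}
for every local vector field $\xi$.

\subsection{A bound for Hodge norms}

\begin{lem}\label{L:bound}
Let $x_0$ be any point of a chart of $\X^\circ$. Let $u$ be a section of $\mathcal F^j$ near $x_0$, and let $t$ be a local equation of $\bDel$ (a unit if $x_0\notin\bDel$). Then $\|t\,\Phi(u)\|$ is bounded on the intersection of $\U$ with a neighborhood of $x_0$.
\end{lem}

\begin{proof}
For a small polydisc $W$ around $x_0$, the section $u$ comes from a class in $H^j(Z_W,\varphi^*\Omega_f^{d-j})$. Represent this class by a $\bar\partial$-closed $C^\infty$ form $\alpha$ of type $(0,j)$ with values in $\varphi^*\Omega_f^{d-j}$. Using a $C^\infty$ splitting of \eqref{E:log}, lift $\alpha$ to a form $\tilde\alpha$, not necessarily closed, with values in $\varphi^*\Omega_\Y^{d-j}(\log\bD)$. Since $f^*t$ vanishes along $\bD$, the form $t\tilde\alpha$ is $C^\infty$ with values in $\varphi^*\Omega_\Y^{d-j}$. The differential of $\varphi$ turns it into a $C^\infty$ form $\beta$ of type $(d-j,j)$ on the whole of $Z_W$.

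Let $x\in W\cap\U$. Forms pulled back from $W$ restrict to zero on the fiber $Z_x$. Hence $\beta|_{Z_x}$ is the image of $t(x)\,\alpha|_{Z_x}$ under the holomorphic map $\varphi^*\Omega_f^{d-j}|_{Z_x}\to\Omega^{d-j}_{Z_x}$. So it is $\bar\partial$-closed and represents $t(x)\Phi(u)(x)$.

Let $C\subseteq W$ be a compact neighborhood of $x_0$. Restriction to a submanifold does not increase the pointwise norm of a form, so \eqref{E:min} gives
\[
\|t\,\Phi(u)\|^2(x)\ \le\ \Big(\sup_{g^{-1}(C)}|\beta|_\eta^2\Big)\int_{Z_x}\frac{\eta^d}{d!}\qquad\text{for }x\in C\cap\U.
\]
The supremum is finite because $g$ is proper. The integral does not depend on $x$, because $\eta$ is closed and $W\cap\U$ is connected.
\end{proof}

\subsection{A big subsheaf}

\begin{pro}\label{P:VZ}
Let $\M$ be a big line bundle on $\X$, and suppose that there is a nonzero map $\sigma:g^*\M(\bDel)\to\varphi^*\LL_f$ over $\X^\circ$. Then $\Omega^1_\X(\log\bDel)^{\otimes s}$ contains a big line bundle for some $s\ge1$.
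\end{pro}

\begin{proof}
\emph{Step 1: Iterating the Higgs field.}
Regard $\sigma$ as a map $\M(\bDel)|_{\X^\circ}\to\mathcal F^0$. Let $\mathcal T$ be the dual of $\Omega^1_\X(\log\bDel)$, and define
\[
\psi_j:(\M\otimes\mathcal T^{\otimes j})|_\U\longrightarrow\mathcal E^j,\qquad a\otimes\xi_1\otimes\dots\otimes\xi_j\longmapsto\theta_{\xi_j}\cdots\theta_{\xi_1}\Phi(\sigma(a)).
\]
If $a$ and the $\xi_i$ are local sections of $\M$ and $\mathcal T$ near a point of $\X^\circ$, then by \eqref{E:Phi} the right hand side equals $t\,\Phi(u)$, where $u=\tau_{\xi_j}\cdots\tau_{\xi_1}\sigma(a/t)$ is a local section of $\mathcal F^j$. Lemma \ref{L:bound} therefore shows that
\begin{equation}\label{E:bounded}
\|\psi_j(v)\|\text{ is locally bounded on $\X^\circ$, for every local section $v$ of }\M\otimes\mathcal T^{\otimes j}.
\end{equation}

We have $\psi_0\ne0$, since $\sigma\neq0$ and $\varphi$ is generically \'etale. We also have $\psi_j=0$ for $j>d$. Let $k$ be the largest index with $\psi_k\ne0$. Then $\theta$ kills the image of $\psi_k$. After shrinking $\U$, this image is a subbundle of $\mathcal E^k$, of some rank $\ell\ge1$. Let $\mathcal Q$ be the quotient of $\M\otimes\mathcal T^{\otimes k}$ by the subsheaf of sections whose restriction to $\U$ lies in $\ker\psi_k$. It is a torsion-free coherent sheaf on $\X$, and $\psi_k$ identifies $\mathcal Q|_\U$ with that subbundle. In particular the line bundle $\det\mathcal Q$ carries a Hodge norm over $\U$.

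\smallskip
\emph{Step 2: Extending the metric.}
Let $e$ be a generator of $\det\mathcal Q$ on a chart $W$ of $\X$. By Theorem \ref{T:Gri} and the remark after it, $\log\|e\|$ is psh on $W\cap\U$. Near a point of $W\cap\X^\circ$ at which $\mathcal Q$ is locally free, $e$ is the image of $v_1\wedge\dots\wedge v_\ell$ for some local sections $v_i$ of $\M\otimes\mathcal T^{\otimes k}$. There
\[
\|e\|\le\|\psi_k(v_1)\|\cdots\|\psi_k(v_\ell)\|,
\]
which is bounded by \eqref{E:bounded}. The remaining points of $W$ form an analytic subset of codimension at least $2$.

A psh function extends uniquely across a proper analytic subset near which it is locally bounded above, and also across any analytic subset of codimension at least $2$ \cite{GR56}. So $\log\|e\|$ extends to a psh function on $W$. By uniqueness, these extensions are the local weights of a singular metric with semipositive curvature on $(\det\mathcal Q)^{-1}$. Pull this metric back by an alteration $q:V\to\X$. The weights are finite on the dense set $q^{-1}(\U)$ and remain psh, so $q^*(\det\mathcal Q)^{-1}$ is pseudo-effective \cite[Prop.~4.2]{Dem92}. Since $q^*\M$ is big, we conclude that
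\[
\mathcal H:=\M^{\otimes\ell}\otimes(\det\mathcal Q)^{-1}
\]
is big.

\smallskip
\emph{Step 3: Dualizing.}
If $k=0$, then $\mathcal Q=\M$ and $\mathcal H=\OO_\X$, which is not big. So $k\ge1$. Dualizing the surjection onto $\mathcal Q$ gives an inclusion $\M\otimes\mathcal Q^\vee\hookrightarrow\Omega^1_\X(\log\bDel)^{\otimes k}$, whose source has rank $\ell$ and determinant $\mathcal H$. Antisymmetrization gives $\mathcal H\hookrightarrow\Omega^1_\X(\log\bDel)^{\otimes k\ell}$ on the large open substack where $\mathcal Q$ is locally free. This map of vector bundles extends to $\X$.
\end{proof}

\section{Proof of the main results}\label{S:proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $\widetilde\X\to\X$ be a log resolution of $\bDel$ that is an isomorphism over $\X-\bDel$, and let $\widetilde\bDel$ be the reduced preimage of $\bDel$. A log resolution of the main component of $\widetilde\X\times_\X\Y$ gives a prepared morphism $\tilde f:\widetilde\Y\to\widetilde\X$. It agrees with $f$ over $\X-\bDel$, so it satisfies (1) and (2).

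Choose a big line bundle $\M$ on $\widetilde\X$, and apply Proposition \ref{P:section} to $\tilde f$ and $\mathcal A=\M(\widetilde\bDel)$. The resulting prepared morphism $\tilde f^{(r)}$, alteration $\varphi$ and map $\sigma$ satisfy the hypothesis of Proposition \ref{P:VZ} over a suitable large open substack. Hence a positive tensor power of $\Omega^1_{\widetilde\X}(\log\widetilde\bDel)$ contains a big line bundle. By Proposition \ref{P:CP}, the divisor $K_{\widetilde\X}+\widetilde\bDel$ is big.

Finally, $\widetilde\X\to\X$ is an isomorphism over a large open substack. Restricting to that substack and extending over $\X$ embeds the sections of $m(K_{\widetilde\X}+\widetilde\bDel)$ in those of $m(K_\X+\bDel)$, for every $m\ge1$. So $K_\X+\bDel$ is big.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:coarse}]
Let $(\widetilde X,\widetilde R+\widetilde\Delta)$ be the pair attached to $(\widetilde\X,\widetilde\bDel)$. Choose a log resolution $X''$ of this pair that dominates $X'$, and let $B_{X''}$ be its boundary. By the preceding proof and Proposition \ref{P:CP}, the divisor $K_{X''}+B_{X''}$ is big. The push forward of $B_{X''}$ to $X'$ agrees with $B_{X'}$ along the divisors that are not exceptional over $X$, and has coefficients at most $1$ along the others. It is therefore at most $B_{X'}$, and $K_{X'}+B_{X'}$ is big.
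\end{proof}

\section{Examples}\label{S:examples}

To apply Theorem \ref{T:main}, it is enough to have a smooth projective family over $\X-\bDel$ with connected fibers and a relatively ample line bundle. Indeed, one can embed the family in the projectivization of a vector bundle, extend that bundle to a coherent sheaf on $\X$, and resolve the closure. The two conclusions below are known by other means. They lie outside the scope of \cite[Thm.~A]{CMZ} because the generic stabilizer is $\mathbb Z/2$; see \cite[\S5]{CMZ}.

\subsection{Moduli of abelian varieties}
Let $\X$ be a smooth toroidal compactification of the stack $\mathcal A_g$ with projective coarse space, and let $\bDel$ be its boundary. The universal abelian variety has maximal variation, since birational abelian varieties are isomorphic and each has only countably many polarizations. Thus $K_\X+\bDel$ is big, as is known from \cite{Mum77}.

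\subsection{Moduli of curves of genus two}
Over $\overline{\mathcal M}_2-\boldsymbol\delta_0$, the Jacobians of the curves form a polarized abelian scheme, of maximal variation by the Torelli theorem. Thus $K_{\overline{\mathcal M}_2}+\boldsymbol\delta_0$ is big. The corresponding argument in \cite[\S5.1]{CMZ} covers genus at least $3$, and genus $2$ is treated there by a computation of divisor classes.

\begin{thebibliography}{CMZ26d}

\bibitem[BDPP13]{BDPP} S.~Boucksom, J.-P.~Demailly, M.~P\u{a}un, and T.~Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013), 201--248.

\bibitem[BPW17]{BPW} B.~Berndtsson, M.~P\u{a}un, and X.~Wang, \emph{Algebraic fiber spaces and curvature of higher direct images}, arXiv:1704.02279.

\bibitem[Cla16]{Cla} B.~Claudon, \emph{Positivit\'e du cotangent logarithmique et conjecture de Shafarevich--Viehweg}, S\'eminaire Bourbaki, exp.~1105, arXiv:1603.09568.

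\bibitem[CMZ26]{CMZ} S.~Casalaina-Martin and S.~Zhjeqi, \emph{Moduli spaces of varieties of general type are naturally of log general type}, arXiv:2608.01441.

\bibitem[CMZ26a]{CMZa} \bysame, \emph{Positivity in the context of Hodge modules and Higgs bundles on Deligne--Mumford stacks}, arXiv:2605.22989.

\bibitem[CMZ26b]{CMZb} \bysame, \emph{Movable curve classes and slope stability on Deligne--Mumford stacks}, arXiv:2605.26101.

\bibitem[CMZ26c]{CMZc} \bysame, \emph{Foliations, slope stability, and positivity of log canonical bundles on Deligne--Mumford stacks}, arXiv:2605.26443.

\bibitem[CMZ26d]{CMZd} \bysame, \emph{Moduli spaces of snc klt KSBA stable pairs are naturally of log general type}, arXiv:2607.15203.

\bibitem[CP19]{CP19} F.~Campana and M.~P\u{a}un, \emph{Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{129} (2019), 1--49.

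\bibitem[Dem92]{Dem92} J.-P.~Demailly, \emph{Singular Hermitian metrics on positive line bundles}, Complex algebraic varieties (Bayreuth, 1990), Lecture Notes in Math. 1507, Springer, 1992, 87--104.

\bibitem[GR56]{GR56} H.~Grauert and R.~Remmert, \emph{Plurisubharmonische Funktionen in komplexen R\"aumen}, Math. Z. \textbf{65} (1956), 175--194.

\bibitem[Gri70]{Gri70} P.~Griffiths, \emph{Periods of integrals on algebraic manifolds, III}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{38} (1970), 125--180.

\bibitem[JK09]{JK} K.~Jabbusch and S.~Kebekus, \emph{Positive sheaves of differentials coming from coarse moduli spaces}, arXiv:0904.2445.

\bibitem[Kaw85]{Kaw85} Y.~Kawamata, \emph{Minimal models and the Kodaira dimension of algebraic fiber spaces}, J. Reine Angew. Math. \textbf{363} (1985), 1--46.

\bibitem[KO68]{KO68} N.~Katz and T.~Oda, \emph{On the differentiation of de Rham cohomology classes with respect to parameters}, J. Math. Kyoto Univ. \textbf{8} (1968), 199--213.

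\bibitem[Kol87]{Kol87} J.~Koll\'ar, \emph{Subadditivity of the Kodaira dimension: fibers of general type}, Algebraic geometry (Sendai, 1985), Adv. Stud. Pure Math. 10, 1987, 361--398.

\bibitem[Kol07]{Kol07} \bysame, \emph{Lectures on resolution of singularities}, Ann. of Math. Stud. 166, Princeton University Press, 2007.

\bibitem[LMB00]{LMB} G.~Laumon and L.~Moret-Bailly, \emph{Champs alg\'ebriques}, Springer, 2000.

\bibitem[Mum77]{Mum77} D.~Mumford, \emph{Hirzebruch's proportionality theorem in the non-compact case}, Invent. Math. \textbf{42} (1977), 239--272.

\bibitem[Ope26]{Ope26} OpenAI, \emph{The reverse logarithmic Kodaira inequality and additivity}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem[PS17]{PS17} M.~Popa and C.~Schnell, \emph{Viehweg's hyperbolicity conjecture for families with maximal variation}, Invent. Math. \textbf{208} (2017), 677--713.

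\bibitem[Schn17]{Schn} C.~Schnell, \emph{On a theorem of Campana and P\u{a}un}, \'Epijournal G\'eom. Alg\'ebrique \textbf{1} (2017), Art.~8.

\bibitem[Schu10]{Schu} G.~Schumacher, \emph{Curvature of higher direct images and applications}, arXiv:1002.4858.

\bibitem[Taj20]{Taj} B.~Taji, \emph{Birational geometry of smooth families of varieties admitting good minimal models}, arXiv:2005.01025.

\bibitem[Vie83]{Vie83} E.~Viehweg, \emph{Weak positivity and the additivity of the Kodaira dimension for certain fibre spaces}, Algebraic varieties and analytic varieties (Tokyo, 1981), Adv. Stud. Pure Math. 1, 1983, 329--353.

\bibitem[VZ01]{VZ01} E.~Viehweg and K.~Zuo, \emph{On the isotriviality of families of projective manifolds over curves}, J. Algebraic Geom. \textbf{10} (2001), 781--799.

\bibitem[VZ02]{VZ02} \bysame, \emph{Base spaces of non-isotrivial families of smooth minimal models}, Complex geometry (G\"ottingen, 2000), Springer, 2002, 279--328.

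\bibitem[Zuo00]{Zuo00} K.~Zuo, \emph{On the negativity of kernels of Kodaira--Spencer maps on Hodge bundles and applications}, Asian J. Math. \textbf{4} (2000), 279--301.

\bibitem[Zuo22]{Zuo22} \bysame, \emph{Hodge theory and Higgs bundle on moduli spaces of smooth varieties with semi-ample canonical line bundles, negativity and hyperbolicity}, arXiv:2201.08015.

\end{thebibliography}

\end{document}
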